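\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\calO}{\mathcal O}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title[Short proofs of decay for the Euler--alignment system]{Short proofs of exponential and algebraic decay in the Euler--alignment system with interaction forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of the three convergence theorems of Carrillo, Choi, Koo and Tse for the pressureless Euler--alignment system with an interaction potential. For uniformly convex potentials on the line, a tail integral and a single finite-time extinction estimate replace the phase-plane analysis. For the Coulomb--quadratic potential, we write the dynamics as a damped oscillator whose damping operator is bounded even if the communication weight is weakly singular. For uniformly convex potentials in any dimension, one integral inequality for the energy covers bounded and singular weights together. In each setting the shorter argument also improves a decay rate for singular weights. In particular, convergence in the Coulomb--quadratic case remains exponential.
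\end{abstract}

\maketitle

\section{Introduction}
This paper deals with the large-time behavior of the Euler--alignment system
\begin{equation}\label{sys}
\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho u)=0,\qquad (t,x)\in\R_+\times\R^d,\\
&\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u)=-\rho\,\nabla W\star\rho-\rho\int_{\R^d}\psi(x-y)\big(u(x)-u(y)\big)\rho(y)\,dy .
\end{aligned}
\end{equation}
The unknowns are a probability density $\rho$ and a velocity field $u$. The potential $W$ is even, and the communication weight $\psi(x)=\psi(|x|)\ge0$ is a nonincreasing function of $|x|$.

System \eqref{sys} is a hydrodynamic form of the Cucker--Smale model \cite{CS}. When $W=0$, velocities align if $\psi$ has a heavy tail \cite{HL,TT}. Shu and Tadmor \cite{ST} studied convex confinement by hypocoercivity. The Coulomb--quadratic potential with linear damping was treated in \cite{CCZ}. For critical thresholds and weak solutions in the presence of Poisson forces, see \cite{CCTT} and \cite{LT}. The work closest to ours is that of Carrillo, Choi, Koo and Tse \cite{CCKT}, who proved convergence rates for global classical solutions with two kinds of potentials:
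\begin{itemize}
\item \emph{$(\lambda,\Lambda)$-convex potentials}, that is, $W\in C^1(\R^d)$ such that, for some $0<\lambda\le\Lambda$,
\begin{equation}\label{convex}
\lambda|x-y|^2\le(\nabla W(x)-\nabla W(y))\cdot(x-y)\le\Lambda|x-y|^2,\qquad x,y\in\R^d;
\end{equation}
\item the \emph{Coulomb--quadratic potential} on the line,
\begin{equation}\label{coulomb}
W(x)=-|x|+\tfrac12x^2 .
\end{equation}
\end{itemize}

Our purpose is to prove all three main theorems of \cite{CCKT} more simply and under the same hypotheses. We know of no earlier proofs other than the original ones. The simplifications are as follows.
\begin{itemize}
\item {\it Convex potentials on the line.} The proof in \cite[Section 4]{CCKT} takes place in a phase plane. For singular weights, the orbit is written as a graph and trapped between two barriers, each with a crossing argument and a persistence argument, and time is then recovered from the graph. We prove instead one estimate: the velocity fluctuation is eventually $\calO(D^{1+\alpha})$, where $D$ is the diameter of the support. This makes inertia negligible, and the upper and lower rates follow together. For bounded weights it is enough to integrate the equation for $D$ over $(t,\infty)$.
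\item {\it The Coulomb--quadratic potential.} One quadratic function bounds the diameter, in place of the crossing-time analysis of \cite[Lemma 3.2]{CCKT}. We then observe that, in mass coordinates, the alignment term has an integrable kernel. The truncation and the time-dependent weights of \cite[Section 5.2]{CCKT} become unnecessary, as does a separate argument for singular weights.
\item {\it Convex potentials in any dimension.} We use the same two identities as \cite[Section 6]{CCKT}, but we integrate them in time. This avoids the two modified energies used there and the choice of their small parameters.
\end{itemize}
Every estimate we need is proved below, and borrowed ideas are credited where they appear. As in \cite{CCKT}, the existence of a global classical solution is a hypothesis.

We write ${\rm d}_p$ for the $p$-Wasserstein distance. The mean velocity and the center of mass are
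\[
u_\infty:=\int_{\R^d}\rho_0u_0\,dx,\qquad \eta_c(t):=\int_{\R^d}x\rho(t,x)\,dx=\eta_c(0)+tu_\infty .
\]
Positive constants $c,C$ may depend on $W$, $\psi$ and the solution, but not on time or on the characteristic. Both $f\asymp g$ and $f=\Theta(g)$ mean that $cg\le f\le Cg$ for all large $t$. We shall often assume that, for some $B,R>0$,
\begin{equation}\label{upper}
\psi(r)\le Br^{-\alpha}\quad\text{for }0<r\le R .
\end{equation}
Bounded weights are the case $\alpha=0$. By monotonicity, \eqref{upper} implies $\psi(r)\le B(r^{-\alpha}+R^{-\alpha})$ for all $r>0$.

\subsection{Main results}
Each theorem below contains the theorem of \cite{CCKT} with the same number.

\subsubsection{Convex potentials in one dimension}
\begin{theorem}\label{thm1}
Let $d=1$, let $W$ satisfy \eqref{convex}, and let $(\rho,u)$ be a global classical solution of \eqref{sys} with $\rho_0$ compactly supported.
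\begin{itemize}
\item[(i)] If $0<\psi_{\rm m}\le\psi(r)\le\psi_{\rm M}$ on some interval $(0,R]$, then
\[
{\rm d}_\infty(\rho(t),\delta_{\eta_c(t)})+\|u(t)-u_\infty\|_{L^\infty(\supp\rho(t))}\le Ce^{-ct}.
\]
\item[(ii)] If $Ar^{-\alpha}\le\psi(r)\le Br^{-\alpha}$ on some interval $(0,R]$, with $A>0$ and $\alpha\in(0,1)$, then
\[
{\rm d}_\infty(\rho(t),\delta_{\eta_c(t)})=\Theta\big(t^{-\frac1\alpha}\big),\qquad
\|u(t)-u_\infty\|_{L^\infty(\supp\rho(t))}=\calO\big(t^{-\frac1\alpha-1}\big).
\]
\end{itemize}
\end{theorem}

\begin{remark}
The velocity bound of \cite{CCKT} in case (ii) is $\calO(t^{-1/\alpha+1})$. The exponent above is optimal; see Remark \ref{rem:sharp}.
\end{remark}

\subsubsection{The Coulomb--quadratic potential in one dimension}
\begin{theorem}\label{thm2}
Let $d=1$, let $W$ be given by \eqref{coulomb}, and let $(\rho,u)$ be a global classical solution of \eqref{sys} with $\rho_0$ compactly supported. Assume \eqref{upper} with $\alpha\in[0,1)$, and that $\psi\ge\psi_{\rm m}>0$ on $(0,R]$. Then, with $\rho_\infty(t):=\frac12\mathbf 1_{[\eta_c(t)-1,\,\eta_c(t)+1]}$,
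\[
{\rm d}_\infty(\rho(t),\rho_\infty(t))+\|u(t)-u_\infty\|_{L^\infty(\supp\rho(t))}\le Ce^{-ct}.
\]
\end{theorem}

\begin{remark}
For $\alpha\in(0,1)$, the result of \cite{CCKT} consists of algebraic bounds in the weaker distances ${\rm d}_2$ and $L^2(\rho(t))$, and their sharpness is left open. Theorem \ref{thm2} shows that they are not sharp. Also, the argument in \cite{CCKT} uses that $\psi$ is positive beyond $R$ (see Remark 5.2 there), whereas ours allows $\psi$ to vanish on $(R,\infty)$.
\end{remark}

\subsubsection{Convex potentials in any dimension}
\begin{theorem}\label{thm3}
Let $d\ge1$, let $W$ satisfy \eqref{convex}, and let $(\rho,u)$ be a global classical solution of \eqref{sys}. Assume \eqref{upper} with $\alpha\in[0,2)$, and that $\psi\ge\psi_{\rm m}>0$ everywhere. Then
\[
{\rm d}_2(\rho(t),\delta_{\eta_c(t)})+\|u(t)-u_\infty\|_{L^2(\rho(t))}=
\begin{cases}\calO(e^{-ct})&\text{if }\alpha=0,\\ \calO(t^{-1/\alpha})&\text{if }0<\alpha<2.\end{cases}
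\]
\end{theorem}

\begin{remark}
The algebraic rate in \cite{CCKT} is $\calO(t^{-1/\alpha+1/2})$. The exponent above agrees with the one for the density in Theorem \ref{thm1} (ii).
\end{remark}

\subsection{Organization of the paper}
Section \ref{sec:pre} contains the Lagrangian equations and an elementary lemma on tail integrals. Section \ref{sec:diam} bounds the diameter of the support in one dimension. Sections \ref{sec:1}, \ref{sec:2} and \ref{sec:3} prove the three theorems in order and are independent of one another.

\section{Preliminaries}\label{sec:pre}

\subsection{Lagrangian formulation}
For $x\in S:=\supp\rho_0$, let $\eta(t,x)$ be the characteristic starting at $x$, and let $v=\pa_t\eta=u(t,\eta)$. For a classical solution, $u$ is $C^1$, distinct characteristics never meet, $\rho(t)=\eta(t,\cdot)\#\rho_0$, and
\begin{equation}\label{lag}
\pa_tv(x)=-\int\Big[\nabla W(\eta(x)-\eta(y))+\psi(\eta(x)-\eta(y))\big(v(x)-v(y)\big)\Big]\rho_0(y)\,dy .
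\end{equation}
In Theorem \ref{thm3}, where $S$ may be unbounded, it is understood as in \cite{CCKT} that a classical solution has finite energy, $\eta(t),v(t)\in L^2(\rho_0)$, and is regular enough for the energy computations to be performed under the integral sign.

Equation \eqref{lag} is unchanged if we replace $(\eta,v)$ by $(\eta-\eta_c,v-u_\infty)$. We work in this moving frame from now on, so that $\eta_c=0$, $u_\infty=0$, and
\begin{equation}\label{mean}
\int\eta\,\rho_0\,dx=\int v\,\rho_0\,dx=0\qquad\text{for all }t\ge0 .
\end{equation}

\subsection{The auxiliary variable in one dimension}
Assume the hypotheses of Theorem \ref{thm1} or \ref{thm2}. Following \cite{CCTT,HKPZ,CCKT}, we use the odd, nondecreasing function $\Psi(r):=\int_0^r\psi$ and set
\[
\omega(x):=v(x)+\int\Psi(\eta(x)-\eta(y))\rho_0(y)\,dy .
\]
The time derivative of the integral is the alignment term in \eqref{lag}, whose integrand is locally bounded because $u$ is locally Lipschitz. Hence
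\begin{equation}\label{omega}
\pa_t\omega(x)=-\int W'(\eta(x)-\eta(y))\rho_0(y)\,dy .
\end{equation}
Let $x_-=\min S$ and $x_+=\max S$, and put
\[
D(t):=\eta(t,x_+)-\eta(t,x_-)>0,\qquad Y(t):=\omega(t,x_+)-\omega(t,x_-).
\]
Characteristics keep their order, so $D$ is the diameter of $\supp\rho(t)$. The definition of $\omega$ gives
\begin{equation}\label{D}
\dot D=Y-F,\qquad F:=\int\Big[\Psi(\eta(x_+)-\eta(y))+\Psi(\eta(y)-\eta(x_-))\Big]\rho_0(y)\,dy .
\end{equation}
The two arguments of $\Psi$ are nonnegative and add up to $D$. Therefore
\begin{equation}\label{F}
0\le\Psi(D/2)\le F\le2\Psi(D).
\end{equation}
Finally, \eqref{omega} gives
\begin{equation}\label{Y}
\lambda D\le-\dot Y\le\Lambda D\quad\text{under \eqref{convex}},\qquad\qquad \dot Y=2-D\quad\text{under \eqref{coulomb}}.
\end{equation}

\subsection{Decay from tail integrals}
The next lemma is a form of the Haraux--Komornik inequality from control theory; see \cite{Kom}.

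\begin{lemma}\label{lem:tail}
Let $f\ge0$ be continuous and nonincreasing, let $\theta\in[0,1)$, and suppose that $\int_t^\infty f\le Cf(t)^{1-\theta}$ for all $t\ge0$. Then $f=\calO(e^{-t/C})$ if $\theta=0$, and $f=\calO(t^{-1/\theta})$ if $\theta>0$.
\end{lemma}
\begin{proof}
The function $Q(t):=\int_t^\infty f$ satisfies $\dot Q\le-(Q/C)^{1/(1-\theta)}$. Thus $Q=\calO(e^{-t/C})$ in the first case and $Q=\calO(t^{1-1/\theta})$ in the second. To conclude, use $f(t)\le Q(t-1)$ and $f(t)\le\frac2tQ(t/2)$, respectively.
\end{proof}

\section{Bounds for the diameter of the density support}\label{sec:diam}
The proof of part (i) below follows \cite[Lemma 3.1]{CCKT}. In part (ii), the idea is to center the energy of the oscillator $(D,Y)$ beyond the equilibrium value $D=2$.

\begin{proposition}\label{prop:diam}
\begin{itemize}
\item[(i)] Under the hypotheses of Theorem \ref{thm1}, $Y$ is positive and decreasing, $\int_t^\infty D\le Y(t)/\lambda$, and $D(t)\to0$.
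\item[(ii)] Under the hypotheses of Theorem \ref{thm2}, $\overline D:=\sup_{t\ge0}D(t)$ is finite.
\end{itemize}
\end{proposition}
\begin{proof}
(i) By \eqref{Y}, $Y$ is strictly decreasing. If $Y(t_0)\le0$, then $\dot D\le Y\le Y(t_0+1)<0$ for $t\ge t_0+1$, which contradicts $D>0$. So $Y>0$, and integrating $\lambda D\le-\dot Y$ gives the integral bound. Since $\dot D\le Y(0)$,
\[
\sup_{t\ge\tau}D(t)^2\le D(\tau)^2+2Y(0)\int_\tau^\infty D .
\]
As $D$ is integrable, the right side tends to zero along a sequence $\tau\to\infty$.

(ii) Let $\mathcal L:=(D-3)^2+Y_+^2$, where $Y_+=\max\{Y,0\}$. By \eqref{D} and \eqref{Y},
\[
\tfrac12\dot{\mathcal L}=(D-3)(Y-Y_+-F)-Y_+ .
\]
This is nonpositive if $D\ge3$. If $D<3$ and $Y\ge6\Psi(3)$, it equals $(3-D)F-Y$, which is nonpositive by \eqref{F}. At all other times $\mathcal L\le9+36\Psi(3)^2$. Hence $\mathcal L\le\max\{\mathcal L(0),\,9+36\Psi(3)^2\}$ for all $t$.
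\end{proof}

\section{One-dimensional dynamics with a convex potential}\label{sec:1}
Let $V(t):=\max_{x\in S}|v(t,x)|$. In Lagrangian terms, Theorem \ref{thm1} reads as follows.

\begin{proposition}\label{prop1}
In case {\rm(i)} of Theorem \ref{thm1}, $D+V\le Ce^{-ct}$. In case {\rm(ii)}, $D\asymp t^{-1/\alpha}$ and $V=\calO(t^{-1/\alpha-1})$.
\end{proposition}

Both cases use the usual maximum principle for alignment \cite{TT}, here with a force term:
\begin{equation}\label{V}
|\dot D|\le2V,\qquad \dot V\le\Lambda D-\psi(D)V\quad\text{for a.e. }t .
\end{equation}
The first inequality is clear. For the second, note that $V$ is locally Lipschitz. Fix $t>0$ at which it is differentiable, and choose $x\in S$ with $|v(t,x)|=V(t)$. By symmetry we may suppose $v(t,x)=V(t)$. Then $V-v(\cdot,x)$ has a minimum at $t$, so $\dot V(t)=\pa_tv(t,x)$. In \eqref{lag}, the potential term is at most $\Lambda D$ in modulus, since $W'(0)=0$. Moreover, $v(x)-v(y)\ge0$ for all $y\in S$, so by \eqref{mean} the alignment integral is at least $\psi(D)\int(v(x)-v(y))\rho_0(y)\,dy=\psi(D)V$. This proves \eqref{V}.

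\subsection{Bounded communication weights}
\begin{proof}[Proof of Proposition \ref{prop1}, case {\rm(i)}]
Here $F\le2\psi_{\rm M}D$. Integrating \eqref{D} over $(t,\infty)$ and using Proposition \ref{prop:diam} (i), we get
\[
D(t)+\int_t^\infty Y=\int_t^\infty F\le\frac{2\psi_{\rm M}}{\lambda}\,Y(t).
\]
By Lemma \ref{lem:tail}, $Y$ decays exponentially, and by the same display so does $D$. Once $D\le R$, \eqref{V} gives $\dot V\le\Lambda D-\psi_{\rm m}V$, so $V$ decays exponentially as well.
\end{proof}

\subsection{Weakly singular communication weights}
The two terms in the bound \eqref{V} for $\dot V$ balance when $V$ is of order $D^{1+\alpha}$. Any excess over this level disappears in finite time.

\begin{lemma}\label{lem:slow}
In case {\rm(ii)} of Theorem \ref{thm1}, $V\le MD^{1+\alpha}$ for all large $t$, where $M:=2\Lambda/A$.
\end{lemma}
\begin{proof}
Since $D\to0$, there is $T$ such that $D\le R$ and $4MD^{2\alpha}\le A/4$ on $[T,\infty)$. Let $h:=V-MD^{1+\alpha}$. Where $h>0$, we have $\Lambda D\le\frac A2D^{-\alpha}V$ and $D^{-\alpha}\ge(M/V)^{\alpha/(1+\alpha)}$. Thus, by \eqref{V}, for a.e. $t\ge T$ with $h(t)>0$,
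\[
\dot h\le\Lambda D-AD^{-\alpha}V+4MD^\alpha V\le-\frac A4D^{-\alpha}V\le-cV^{\frac1{1+\alpha}}\le-ch^{\frac1{1+\alpha}} .
\]
So after time $T$, the function $h^{\alpha/(1+\alpha)}$ decreases at least at a fixed rate on every interval where $h>0$. Hence $h$ becomes nonpositive in finite time and remains so.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}, case {\rm(ii)}]
Since $D\to0$, \eqref{F} gives $F\asymp D^{1-\alpha}$, while Lemma \ref{lem:slow} gives $|\dot D|\le2MD^{1+\alpha}=o(F)$. By \eqref{D} and \eqref{Y},
\[
Y=F+\dot D\asymp D^{1-\alpha},\qquad -\dot Y\asymp D\asymp Y^{\frac1{1-\alpha}} .
\]
The second relation says that $\frac d{dt}Y^{-\alpha/(1-\alpha)}\asymp1$. Therefore $D^{-\alpha}\asymp Y^{-\alpha/(1-\alpha)}\asymp t$. Lemma \ref{lem:slow} now gives $V=\calO(t^{-1/\alpha-1})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
The center of mass lies between the extreme characteristics, so ${\rm d}_\infty(\rho(t),\delta_0)=\max_S|\eta(t,\cdot)|$ lies between $D/2$ and $D$. The velocity norm in the theorem is at most $V$. Proposition \ref{prop1} therefore gives both assertions. \qed

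\begin{remark}\label{rem:sharp}
In case (ii) we have $2\int_t^\infty V\ge D(t)\ge ct^{-1/\alpha}$ for large $t$. Thus $V$ is not $o(t^{-1/\alpha-1})$ for any solution.
\end{remark}

\section{One-dimensional dynamics with the Coulomb--quadratic potential}\label{sec:2}
We label characteristics by mass. Let $\mu$ be the uniform probability measure on $I=(-1,1)$. For $s\in I$, let $x(s)\in S$ be the smallest $x$ with $\int_{-\infty}^x\rho_0=\frac{1+s}2$. This map is strictly increasing and pushes $\mu$ forward to $\rho_0$. We write $\eta(s)$ for $\eta(t,x(s))$, and likewise for $v$ and $\omega$. In this section $\|\cdot\|_p$ is the norm of $L^p(\mu)$. As in \cite{CCKT}, consider the perturbations
\[
\xi(s):=\eta(s)-s,\qquad w(s):=\omega(s)-\int\Psi(s-s')\,d\mu(s').
\]
By \eqref{mean} and Proposition \ref{prop:diam} (ii), $\xi$ has mean zero and $|\xi|\le\overline D+1$.

\begin{proposition}\label{prop2}
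Under the hypotheses of Theorem \ref{thm2}, $|\xi(t,s)|+|v(t,s)|\le Ce^{-ct}$ for all $s\in I$ and $t\ge0$.
\end{proposition}

\subsection{The damping operator}
The differences $\eta(s)-\eta(s')$ and $s-s'$ have the same sign, and $\int\sgn(s-s')\,d\mu(s')=s$. Hence \eqref{omega} and the definition of $\omega$ become
\begin{equation}\label{osc}
\pa_t\xi=v=w-N,\qquad \pa_tw=-\xi,
\end{equation}
where
\begin{gather*}
N(s):=\int\big[\Psi(\eta(s)-\eta(s'))-\Psi(s-s')\big]\,d\mu(s')=\int k(s,s')\big(\xi(s)-\xi(s')\big)\,d\mu(s'),\\
k(s,s'):=\int_0^1\psi\big((1-\sigma)|s-s'|+\sigma|\eta(s)-\eta(s')|\big)\,d\sigma .
\end{gather*}
The kernel $k$ is symmetric, and uniformly in time it satisfies
\begin{equation}\label{k}
c\,\mathbf 1_{\{|s-s'|\le R/2\}}\le k(s,s')\le C|s-s'|^{-\alpha}.
\end{equation}
For the upper bound, drop the second term in the argument of $\psi$, and use \eqref{upper} with $\alpha<1$. For the lower bound, note that the argument is at most $R$ when $|s-s'|\le R/2$ and $\sigma\le R/(2\overline D)$. The upper bound is essentially the secant estimate of \cite[Lemma 2.3]{CCKT}. What we exploit is that it is integrable in $s'$, however close the characteristics come.

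Write $N=a\xi-g$, where $a(s):=\int k(s,s')\,d\mu(s')$ and $g(s):=\int k(s,s')\xi(s')\,d\mu(s')$.

\begin{lemma}\label{lem:N}
For all $t\ge0$ and $s\in I$,
\[
c\le a(s)\le C,\qquad |g(s)|\le C\|\xi\|_2^{1-\alpha},\qquad \|N\|_2\le C\|\xi\|_2,\qquad \int N\xi\,d\mu\ge c\|\xi\|_2^2 .
\]
\end{lemma}
\begin{proof}
The bounds on $a$ follow from \eqref{k}. Let $p=2/(1-\alpha)$, whose conjugate exponent satisfies $\alpha p'=2\alpha/(1+\alpha)<1$. By \eqref{k}, H\"older's inequality and the boundedness of $\xi$, we have $|g(s)|\le C\|\xi\|_p\le C\|\xi\|_2^{1-\alpha}$. Young's convolution inequality gives $\|g\|_2\le C\|\xi\|_2$, and with it the bound on $\|N\|_2$.

The last assertion is a nonlocal Poincar\'e inequality, proved by the standard chaining argument. Fix an integer $n\ge4/R$ and let $s_j=s+\frac jn(s'-s)$. Then $|\xi(s)-\xi(s')|^2\le n\sum_{j=0}^{n-1}|\xi(s_j)-\xi(s_{j+1})|^2$. Each linear map $(s,s')\mapsto(s_j,s_{j+1})$ has determinant $1/n$ and sends $I^2$ into $I^2\cap\{|s-s'|\le R/2\}$. Since $\xi$ has mean zero, \eqref{k} gives
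\[
2\|\xi\|_2^2=\iint|\xi(s)-\xi(s')|^2\,d\mu\,d\mu\le Cn^3\iint k(s,s')|\xi(s)-\xi(s')|^2\,d\mu\,d\mu=2Cn^3\int N\xi\,d\mu . \qedhere
\]
\end{proof}

\subsection{Exponential decay}
We apply the classical estimate for a damped oscillator twice, first in $L^2(\mu)$ and then along each characteristic. The same passage from $L^2$ to $L^\infty$ is used for bounded weights in \cite{ST,CCKT}.

\begin{lemma}\label{lem:osc}
Let $\xi,w$ be $C^1$ curves in a real Hilbert space such that $\dot\xi=w-P+f$ and $\dot w=-\xi$, where $\langle P,\xi\rangle\ge c_0|\xi|^2$ and $|P|\le C_0|\xi|$ with $c_0,C_0>0$. There are $\gamma,C>0$, depending only on $c_0$ and $C_0$, such that
\[
|\xi(t)|^2+|w(t)|^2\le Ce^{-\gamma t}\big(|\xi(0)|^2+|w(0)|^2\big)+C\int_0^te^{-\gamma(t-\tau)}|f(\tau)|^2\,d\tau .
\]
\end{lemma}
\begin{proof}
Let $\e:=\min\{1,c_0/(1+C_0^2)\}$. The function $\mathcal E:=|\xi|^2+|w|^2-\e\langle\xi,w\rangle$ lies between $\frac12$ and $\frac32$ times $|\xi|^2+|w|^2$. By Young's inequality,
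\begin{align*}
\dot{\mathcal E}&=-2\langle P,\xi\rangle+\e|\xi|^2-\e|w|^2+\e\langle P,w\rangle+\langle f,2\xi-\e w\rangle\\
&\le-c_0|\xi|^2-\frac\e2|w|^2+\langle f,2\xi-\e w\rangle\le-\gamma\mathcal E+C|f|^2 .
\end{align*}
Now apply Gr\"onwall's lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2}]
By \eqref{osc} and Lemma \ref{lem:N}, Lemma \ref{lem:osc} applies in $L^2(\mu)$ with $P=N$ and $f=0$. Thus $\|\xi\|_2$ decays exponentially, and therefore so does $\sup_I|g|$. Next, fix $s\in I$ and apply Lemma \ref{lem:osc} in $\R$ with $P=a(s)\xi(s)$ and $f=g(s)$. The constants and the bounds on the initial values are uniform in $s$. Hence $\xi$, $w$ and $v=w-a\xi+g$ decay exponentially, uniformly in $s$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
In the moving frame, $\rho_\infty=\mu$ and $\rho(t)=\eta(t,\cdot)\#\mu$. The coupling $s\mapsto(\eta(t,s),s)$ gives ${\rm d}_\infty(\rho(t),\mu)\le\sup_I|\xi|$. The points $x(s)$ are dense in $S$ and $v$ is continuous, so the velocity norm in the theorem is at most $\sup_I|v|$. Proposition \ref{prop2} completes the proof. \qed

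\section{Multidimensional dynamics with a convex potential}\label{sec:3}
In this section $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\rho_0;\R^d)$, and double integrals are taken against $\rho_0(x)\rho_0(y)\,dx\,dy$. Put $X:=\eta(x)-\eta(y)$ and $U:=v(x)-v(y)$. By \eqref{mean}, $\iint|X|^2=2\|\eta\|^2$ and $\iint|U|^2=2\|v\|^2$. Since $\nabla W(0)=0$, condition \eqref{convex} gives
\begin{equation}\label{Wb}
\tfrac\lambda2|X|^2\le W(X)-W(0)\le X\cdot\nabla W(X).
\end{equation}
In particular, the energy satisfies
\begin{equation}\label{E}
E:=\|v\|^2+\iint\big(W(X)-W(0)\big)\ge\|v\|^2+\lambda\|\eta\|^2 .
\end{equation}

\begin{proposition}\label{prop3}
Under the hypotheses of Theorem \ref{thm3}, $E$ is nonincreasing and $\int_t^\infty E\le CE(t)^{1-\alpha/2}$ for all $t\ge0$.
\end{proposition}

\subsection{The tail integral of the energy}
We use the corrected cross term of \cite[Section 6.2]{CCKT},
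\[
J:=2\langle\eta,v\rangle+\iint\Gamma(|X|),\qquad \Gamma(r):=\int_0^r\sigma\psi(\sigma)\,d\sigma\le C(r^{2-\alpha}+r^2).
\]
\begin{proof}[Proof of Proposition \ref{prop3}]
Test \eqref{lag} with $\zeta=v$ or $\zeta=\eta$ and symmetrize in $x$ and $y$:
\[
2\langle\zeta,\pa_tv\rangle=-\iint\big(\zeta(x)-\zeta(y)\big)\cdot\big(\nabla W(X)+\psi(X)U\big).
\]
Since $\pa_t\Gamma(|X|)=\psi(X)X\cdot U$, the two choices and \eqref{Wb} give
\[
\dot E=-\iint\psi(X)|U|^2\le-2\psi_{\rm m}\|v\|^2,\qquad
\dot J=2\|v\|^2-\iint X\cdot\nabla W(X)\le3\|v\|^2-E .
\]
So $E$ is nonincreasing and $E\le-\dot G$, where $G:=J+\frac3{2\psi_{\rm m}}E$. By \eqref{E}, Jensen's inequality and $E\le E(0)$,
\[
|G|\le C\big(E+E^{1-\alpha/2}\big)\le CE^{1-\alpha/2}.
\]
Hence $\int_t^TE\le G(t)-G(T)\le2CE(t)^{1-\alpha/2}$ for every $T\ge t$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
By Proposition \ref{prop3} and Lemma \ref{lem:tail} with $\theta=\alpha/2$, the energy decays exponentially if $\alpha=0$ and is $\calO(t^{-2/\alpha})$ otherwise. The quantity in the theorem equals $\|\eta\|+\|v\|$, which is at most $C\sqrt E$ by \eqref{E}. \qed

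\end{document}
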